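\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dmin}{d_{\min}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} \emph{#2}}

\title{A Short Proof of the Perturbative Derivation\\ of the Vlasov-Stokes Equation}
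\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ rigid spheres of radius $1/(6\pi N)$ that settle in a Stokes fluid and whose inertia vanishes as $N\to\infty$. H\"ofer and Schubert proved that the empirical phase space density follows the Vlasov-Stokes equation, with an error in the $2$-Wasserstein distance that is proportional to the initial error. We give a short proof of this theorem, including all a priori estimates for the particle system.

The proof expresses the velocities in terms of the drag forces. This relation is explicit up to a small error, and stability uniformly in the inertia follows from the positivity of the Oseen kernel. Concentration of particles is ruled out by transporting the initial density along an incompressible field generated by the particles themselves. In particular, the convergence to the transport-Stokes equation, on which the original proof rests, is not needed.
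\end{abstract}

\tableofcontents

\section{Introduction}

We revisit the mean-field limit for sedimenting particles with small inertia that was established by H\"ofer and Schubert in \cite{HS2}. The particles are balls $B_i=\overline{B_R(X_i)}\subset\R^3$, $1\le i\le N$, which translate with velocities $V_i$ according to
\begin{gather}
\dot X_i=V_i,\qquad \dot V_i=\lambda_N\Big(g+\frac1{6\pi R}\int_{\partial B_i}\sigma[u_N]n\dd\mathcal H^2\Big),\label{eq:newton}\\
-\Delta u_N+\nabla P_N=0,\quad \dv u_N=0\quad\text{in }\R^3\setminus\bigcup_iB_i,\qquad u_N=V_i\quad\text{in }B_i.\label{eq:fluid}
\end{gather}
The fluid velocity $u_N$ belongs to $\dot H^1=\{\varphi\in L^6(\R^3):\nabla\varphi\in L^2(\R^3)\}$, its stress is $\sigma[u_N]=\nabla u_N+\nabla u_N^T-P_N\Id$, and the normal $n$ points out of $B_i$. The unit vector $g$ represents gravity and $1/\lambda_N$ measures the inertia. The corresponding kinetic model is the Vlasov-Stokes equation
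\begin{equation}\label{eq:VS}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\lambda_N\dv_v\big((g+u-v)f\big)=0,\qquad f(0)=f^0,\\
&-\Delta u+\nabla P=\int(v-u)f\dd v,\qquad\dv u=0.
\end{aligned}\right.
\end{equation}
The main theorem of \cite{HS2}, Theorem 2.6 there, concerns the regime $6\pi NR=1$, $\lambda_N\to\infty$. It states that the empirical measure $f_N$ of suitably separated particles satisfies
\[
\W_2(f_N(t),f(t))\le Ce^{Ct}\,\W_2(f_N(0),f^0),
\]
and that the same bound holds for $u_N-u$ locally in $L^2$. There is no additive error of order $1/\lambda_N$, and $C$ depends on $\lambda_N$ only through a Lebesgue norm of the spatial density of $f$. The purpose of this paper is a short and self-contained proof of this result.

\subsection{Previous results}

\subsubsection*{Homogenization and inertialess particles}
For prescribed positions and velocities, the passage from \eqref{eq:fluid} to the Brinkman equation, the second line of \eqref{eq:VS}, is a homogenization problem treated for instance in \cite{All,DGR,CH}. The dynamics of particles without inertia leads to the transport-Stokes equation \cite{Hof1,Mec,HS0}. That equation is also the limit of \eqref{eq:VS} as $\lambda_N\to\infty$, see \cite{Hof2,HS2}.

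\subsubsection*{Particles with inertia}
Convergence of \eqref{eq:newton}--\eqref{eq:fluid} to the transport-Stokes equation is the main result of \cite{HS1}. The derivation of \eqref{eq:VS} in \cite{HS2} starts from this convergence. It also takes from \cite{HS1} bounds for the minimal distance, the forces and certain singular sums, and an exact formula for the drag in terms of a weighted average of $u_N$. The empirical measure is then smeared out so that the Brinkman equation can be solved for it, and $u_N$ is linked to $u$ by four intermediate Stokes and Brinkman problems and a glued transport plan. More recently, H\"ofer, Mecherbet and Schubert \cite{HMS} derived the monokinetic Vlasov-Stokes equation for fixed inertia and short times, using the same chain of approximations.

\subsection{Simplifications and elements of the proof}

\paragraph{Velocities in terms of forces.}
Let $G_i$ be $N$ times the force of the $i$-th particle on the fluid, so that $\dot V_i=\lambda_N(g-G_i)$. The forces depend on the velocities in an implicit way, but the inverse relation is almost explicit:
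\begin{equation}\label{eq:intro}
V_i=G_i+w(X_i)+O(N^{-1/2}),\qquad w=\frac1N\sum_j\Psi(\cdot-X_j)G_j .
\end{equation}
Here $\Psi$ is a divergence-free truncation of the flow around one sphere. We obtain \eqref{eq:intro} from a single orthogonality relation. The characteristics of \eqref{eq:VS} satisfy an exact relation of the same form, with the Oseen tensor as kernel. Subtracting the two along a coupling gives
\[
\delta V=\delta G+(\text{a bounded nonnegative operator})\,\delta G+r,\qquad \tfrac{\mathrm d}{\mathrm dt}\delta V=-\lambda_N\,\delta G,
\]
where $r$ is controlled by the difference of the positions and a discretization error. Hence the velocity error decreases whenever it is large compared to $r$, whatever the value of $\lambda_N$. This is the entire stability argument, and it involves no auxiliary Brinkman problem.

\paragraph{Control of the configuration without a limit equation.}
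To bound singular sums over the particles, it is enough that their spatial distribution is close to \emph{some} density with controlled $L^q$ norm. We take the initial density transported by $g+w$. Its norm is conserved because $\dv w=0$. It stays close to the particles because, by \eqref{eq:intro}, the point $X_i+V_i/\lambda_N$ moves with velocity $g+w(X_i)$ up to a small error. A linear Gronwall estimate thus takes the place of the mean-field theorem of \cite{HS1}.

\paragraph{Ideas taken from earlier work.}
Coupling along characteristics goes back to Dobrushin \cite{Dob}. From \cite{HS2} we keep the use of dissipation to gain uniformity in $\lambda_N$, the length scale $N^{-4/9}$ and its absorption into the initial error, and the H\"older inequality in \eqref{eq:holder}. Lemma~\ref{lem:sums} is a variant of \cite[Lemma 2.3]{HS1}, which builds on \cite{Hau,HS0}. The variational comparison with a superposition of one-sphere flows is classical \cite{RP} and is used in \cite{HS1}. The coercivity in \eqref{eq:coercive} and the idea of a buckling argument for the minimal distance based on a Stokes law are also found in \cite{HS1}. The variable $x+v/\lambda$ is a standard tool in overdamped limits, see e.g.\ \cite{CT}. Everything that we need from these sources is proved below.

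\subsection{Outline of the paper}
Section~\ref{sec:main} contains the statement and the notation. Section~\ref{sec:static} deals with a fixed particle configuration. The a priori estimates for the dynamics are shown in Section~\ref{sec:apriori} and the theorem in Section~\ref{sec:proof}. Two calculus lemmas are proved in the appendix.

\section{Main result}\label{sec:main}

\subsection{Assumptions and statement}
For a solution of \eqref{eq:newton}--\eqref{eq:fluid} with initial data $X_i^0,V_i^0$, which depend on $N$, we put
\[
f_N=\frac1N\sum_i\delta_{(X_i,V_i)},\qquad\rho_N=\frac1N\sum_i\delta_{X_i},\qquad\dmin=\min_{i\ne j}|X_i-X_j|.
\]
We assume that there are $q>4$, a probability density $\rho^0\in L^q(\R^3)$ and $C_V<\infty$ such that, with $\frac1q+\frac1{q'}=1$ and $\theta=\frac2{3(3+2q')}$,
\begin{align}
&6\pi NR=1,\tag{H1}\label{H1}\\
&\lim_{N\to\infty}\Big(\W_2(\rho_N(0),\rho^0)+\frac1{\lambda_N}\Big)^\theta\Big(1+\frac1{N^{1/3}\dmin(0)}\Big)=0,\tag{H2}\label{H2}\\
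&|V_i^0-V_j^0|\le\tfrac12\lambda_N|X_i^0-X_j^0|\quad\text{for all }i,j,\tag{H3}\label{H3}\\
&\frac1N\sum_i|V_i^0|^9\le C_V.\tag{H4}\label{H4}
\end{align}
Let $f^0$ be a probability measure on $\R^3\times\R^3$ with $\int|v|^2\dd f^0<\infty$. We call $(f,u)$ a solution of \eqref{eq:VS} on $[0,T]$ if $u\in L^\infty(0,T;W^{1,\infty}(\R^3))$, if $f(t)$ is the image of $f^0$ under the flow of
\begin{equation}\label{eq:char}
\dot{\bar X}=\bar V,\qquad\dot{\bar V}=\lambda_N\big(g+u(t,\bar X)-\bar V\big),
\end{equation}
and if $u(t)\in\dot H^1$ is a weak solution of the Brinkman equation for each $t$. We write $\rho(t)$ for the spatial marginal of $f(t)$.

\begin{thm}\label{thm}
Assume \eqref{H1}--\eqref{H4}. For every $T>0$ there is $N_0$ such that the following holds for $N\ge N_0$. Let $(f,u)$ be a solution of \eqref{eq:VS} on $[0,T]$ with $\sup_{t\le T}\|\rho(t)\|_{L^p}\le M$ for some $p>4$. Then, for all $t\in[0,T]$ and $x\in\R^3$,
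\begin{equation}\label{eq:main}
\W_2(f_N(t),f(t))+\|u_N(t)-u(t)\|_{L^2(B_1(x))}\le Ce^{Ct}\,\W_2(f_N(0),f^0).
\end{equation}
The constant $C$ depends only on $p$, $M$ and the constants $q$, $\|\rho^0\|_{L^q}$, $C_V$ from the assumptions.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item In \cite[Theorem 2.6]{HS2}, the datum $f^0$ is bounded and has a finite velocity moment of order $K>9$, and $(f,u)$ is the unique solution constructed there by the method of characteristics. That theorem is the case $p=1+K/3$ of Theorem~\ref{thm}, with the same dependence of the constant. The well-posedness theorem and the hydrodynamic limit of \cite{HS2} are separate results, which we do not reprove and which do not enter the proof of Theorem~\ref{thm}.
\item The statement is slightly more general than the original one. The condition $\max_i|V_i^0|\le C_V\lambda_N$, which is part of (H4) in \cite{HS2}, is not needed. Moreover, $N_0$ does not depend on $f$, and $f^0$ may depend on $N$ and be singular in $v$, for example monokinetic.
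\end{enumerate}
\end{rem}

\subsection{Notation and standard facts}
We always assume \eqref{H1} and $N\ge2$, and we abbreviate $\lambda=\lambda_N$.
\begin{itemize}
\item The constants $C$, $c>0$ and those hidden in $\ls$ depend only on the quantities listed in the statement being proved. The norm of $L^s(\R^3)$ is $\|\cdot\|_s$.

\item Couplings are written in terms of random variables, and $\|H\|=(\E|H|^2)^{1/2}$. The letter $I$ denotes a random index, uniform on $\{1,\dots,N\}$, so that $X_I$ has law $\rho_N$. For $V,G\in(\R^3)^N$ we use the \emph{normalized} quantities $|V|_s=(\E|V_I|^s)^{1/s}$ and $\langle G,V\rangle=\E[G_I\cdot V_I]$.

\item We set $d=N^{-4/9}$ and $k(x)=(|x|+d)^{-1}$. Note that $2R<d$ and $N^{-1/2}\le d$. For a probability measure $\mu$ on $\R^3$, respectively for the particle positions, let
\[
[\mu]=\sup_{x\in\R^3}\int|x-y|^{-9/4}\dd\mu(y),\qquad S=\sup_{x\in\R^3}\E\big[k(x-X_I)^{9/4}\big].
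\]
A configuration is \emph{$\Lambda$-admissible} if $\dmin\ge2d$ and $S\le\Lambda$.

\item With $G_i=-N\int_{\partial B_i}\sigma[u_N]n\dd\mathcal H^2$, Newton's law reads $\dot V_i=\lambda(g-G_i)$. As long as the balls are disjoint, $G$ is smooth in $X$ and linear in $V$. The solution of \eqref{eq:newton}--\eqref{eq:fluid} can therefore be continued while $V$ is bounded and $\dmin$ stays away from $2R$.

\item Let $\mathcal V$ be the space of divergence-free $\varphi\in\dot H^1$ that equal a constant $\varphi_i$ on each $B_i$. Integration by parts in \eqref{eq:fluid} gives
\begin{equation}\label{eq:weak}
\int\nabla u_N:\nabla\varphi=\frac1N\sum_iG_i\cdot\varphi_i\qquad\text{for all }\varphi\in\mathcal V.
\end{equation}

\item The operator $\mathcal L=\frac1{8\pi}(\Id\Delta-\nabla^2)$ maps scalar functions to matrix fields with divergence-free columns. The Oseen tensor is $\Phi=\mathcal L|x|$. For $j\in L^{6/5}(\R^3)$, the unique weak solution in $\dot H^1$ of the Stokes equation in $\R^3$ with right-hand side $j$ is $\Phi*j$, see \cite[Chapter IV]{Gal}. Finally, let
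\[
U=\frac{\Id}{6\pi R}\quad\text{for }|x|\le R,\qquad U=\mathcal L\Big(|x|+\frac{R^2}{3|x|}\Big)\quad\text{for }|x|>R.
\]
Then $UF$ is Stokes' solution for one translating ball that exerts the force $F\in\R^3$ on the fluid, see \cite{KK}.
\end{itemize}

\section{Some estimates for a fixed particle configuration}\label{sec:static}

\subsection{Singular sums}

\begin{lem}\label{lem:sums}
Let $q>4$, let $\theta$ be as above, and let $\mu\in L^q(\R^3)$ be a probability density. There is $C_0$, depending only on $q$ and on an upper bound for $\|\mu\|_q$, such that for any distinct points $X_1,\dots,X_N$
\[
[\mu]\le C_0,\qquad d\le C_0\W_2(\rho_N,\mu),\qquad S\le C_0+C_0\bigg(\frac{\W_2(\rho_N,\mu)^\theta}{N^{1/3}\dmin}\bigg)^{9/4}.
\]
\end{lem}

\begin{proof}
The first bound follows from H\"older's inequality on $B_1(x)$, since $\frac94q'<3$. The union of the balls $B_{\eps d}(X_i)$ has $\mu$-measure at most $N(\eps d)^{9/4}[\mu]=\eps^{9/4}[\mu]$, which is at most $\frac12$ for some $\eps\gtrsim1$. Every coupling thus moves half of the mass by at least $\eps d$. This gives the second bound.

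For the third bound, write $\eta=\W_2(\rho_N,\mu)$, which we may assume to be finite, and $\alpha=(N^{1/3}\dmin)^{-1}$. Let $Y$ have law $\mu$ and satisfy $\|Y-X_I\|=\eta$. Fix $x$ and consider the event $E=\{|x-Y|>2|x-X_I|\}$. The complement of $E$ contributes at most $2^{9/4}[\mu]$ to $\E[k(x-X_I)^{9/4}]$. On $E$ we have $|Y-X_I|>\frac12|x-Y|$. By the inequalities of H\"older and Chebyshev, with $s=\eta^{2q'/(3+2q')}$,
\[
\mathbb P(E)\le\mu(B_s(x))+\mathbb P\big(|Y-X_I|>s/2\big)\ls s^{3/q'}+\eta^2s^{-2}=2\eta^{9\theta}.
\]
For $\ell>0$, we split the contribution of $E$ according to the size of $|x-X_I|$. The part where $|x-X_I|>\ell$ is at most $\ell^{-9/4}\mathbb P(E)$. At most one particle has $|x-X_j|<\dmin/2$, and it contributes at most $N^{-1}d^{-9/4}=1$. If $\dmin/2\le|x-X_j|\le\ell$, then $|x-y|\le2|x-X_j|$ for all $y\in B_{\dmin/2}(X_j)$. Since these balls are disjoint, such particles contribute at most
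\[
\frac C{N\dmin^3}\int_{B_{2\ell}(x)}|x-y|^{-9/4}\dd y\ls\alpha^3\ell^{3/4}.
\]
Altogether $S\ls1+\ell^{-9/4}\eta^{9\theta}+\alpha^3\ell^{3/4}$. For $\ell=\eta^{3\theta}/\alpha$, the last two terms both equal $(\alpha\eta^\theta)^{9/4}$.
\end{proof}

\subsection{An approximate Stokes law}
Fix a smooth function $\chi$ with $\chi=0$ in $B_{1/2}(0)$ and $\chi=1$ outside $B_1(0)$, and define
\begin{equation}\label{eq:w}
\Psi=\mathcal L\Big(\chi\Big(\frac xd\Big)\Big(|x|+\frac{R^2}{3|x|}\Big)\Big),\qquad w(x)=\frac1N\sum_j\Psi(x-X_j)G_j=\E\big[\Psi(x-X_I)G_I\big].
\end{equation}
Then $w$ is smooth and divergence-free, $\Psi=0$ in $B_{d/2}(0)$, and $\Psi=U$ outside $B_d(0)$.

\begin{lem}\label{lem:kernel}
With universal constants, $|\Psi|\ls k$, $|\nabla\Psi|\ls k^2$, and for $y\ne0$ and all $z$
\begin{equation}\label{eq:kernel}
|\Phi(y)-\Psi(z)|\ls(|y-z|+d)\big(|y|^{-2}+k(z)^2\big).
\end{equation}
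\end{lem}

\begin{proof}
The first two bounds follow from the product rule and $R\le d$. The difference $|\Phi(y)-\Psi(y)|$ is bounded by $C|y|^{-1}$ for $|y|\le d$ and by $CR^2|y|^{-3}$ for $|y|>d$, hence always by $Cd|y|^{-2}$. It remains to check that $|\Psi(y)-\Psi(z)|\ls|y-z|\max\{k(y),k(z)\}^2$, and by symmetry we may assume $k(y)\ge k(z)$. If $2|y-z|k(y)\le1$, then $k\le2k(y)$ on the segment from $y$ to $z$, and we use the gradient bound. Otherwise $|\Psi(y)|+|\Psi(z)|\ls k(y)\le2|y-z|k(y)^2$.
\end{proof}

The next lemma contains all the information that we need about the boundary value problem \eqref{eq:fluid}.

\begin{lem}\label{lem:stokes}
For a $\Lambda$-admissible configuration and arbitrary velocities $V$, the following estimates hold with constants depending only on $\Lambda$:
\begin{gather}
\|w\|_\infty\ls|G|_2,\qquad\|\nabla w\|_\infty\ls|G|_9,\label{eq:lip}\\
\max_i|V_i-G_i-w(X_i)|+\sup_x\|u_N-w\|_{L^2(B_1(x))}\ls N^{-1/2}|G|_9,\label{eq:law}\\
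\max_i|V_i-G_i|\ls|V|_2,\qquad|V|_2^2\ls\langle G,V\rangle.\label{eq:coercive}
\end{gather}
\end{lem}

\begin{proof}
Lemma~\ref{lem:kernel} and H\"older's inequality give $|w|\ls S^{4/9}|G|_2$ and $|\nabla w|\ls S^{8/9}|G|_9$, which is \eqref{eq:lip}.

\step1{Proof of \eqref{eq:law}.}
Let $\tilde u=\frac1N\sum_jU(\cdot-X_j)G_j$. The $j$-th summand is the flow around $B_j$ alone with force $G_j/N$. Summing the weak formulations of these flows, we see that $\tilde u$ satisfies \eqref{eq:weak} as well. Thus
\begin{equation}\label{eq:orth}
\int\nabla(u_N-\tilde u):\nabla\varphi=0\qquad\text{for all }\varphi\in\mathcal V.
\end{equation}
The kernel $U-\Psi$ vanishes outside $B_d(0)$, is bounded by $C/|x|$, and equals $N\Id$ in $B_R(0)$. As the balls $B_d(X_j)$ are disjoint,
\begin{equation}\label{eq:utilde}
\tilde u=G_i+w\quad\text{in }B_i,\qquad\|\tilde u-w\|_2^2\ls\frac dN|G|_2^2.
\end{equation}
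We apply Lemma~\ref{lem:cutoff} to $w-w(X_i)$ in each of the disjoint balls $B_{2R}(X_i)$. The sum of the resulting fields is a divergence-free $\psi$ with $\psi=w-w(X_i)$ in $B_i$ and
\[
\|\nabla\psi\|_2\ls(NR^3)^{1/2}\|\nabla w\|_\infty\ls N^{-1}|G|_9.
\]
By \eqref{eq:utilde}, the field $\varphi=u_N-\tilde u+\psi$ lies in $\mathcal V$, with $\varphi_i=V_i-G_i-w(X_i)$. So \eqref{eq:orth} gives $\|\nabla\varphi\|_2^2=\int\nabla\psi:\nabla\varphi$, and by Sobolev's inequality
\[
\|\varphi\|_6+\|u_N-\tilde u\|_6\ls\|\nabla\psi\|_2\ls N^{-1}|G|_9.
\]
Since $|\varphi_i|\le|B_i|^{-1/6}\|\varphi\|_6\ls N^{1/2}\|\varphi\|_6$, this and \eqref{eq:utilde} prove \eqref{eq:law}.

\step2{Proof of \eqref{eq:coercive}.}
Applied to the constants $G_i$, Lemma~\ref{lem:cutoff} provides $\varphi\in\mathcal V$ with $\varphi_i=G_i$ and $\|\nabla\varphi\|_2^2\ls R\sum_i|G_i|^2\ls|G|_2^2$. Testing \eqref{eq:weak} with this field and with $u_N$ shows that
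\[
|G|_2^2\ls\|\nabla u_N\|_2^2=\langle G,V\rangle,
\]
and in particular $|G|_2\ls|V|_2$. On the other hand, $|G|_9\le\max_i|G_i|\le N^{1/2}|G|_2$. Hence \eqref{eq:lip} and \eqref{eq:law} give $\max_i|V_i-G_i|\ls|G|_2$, and in particular $|V|_2\ls|G|_2$. Both claims follow.
\end{proof}

\section{Uniform control of the particle dynamics}\label{sec:apriori}

\begin{prop}\label{prop}
Assume \eqref{H1}--\eqref{H4}. There are $\Lambda$ and $C$, depending only on $q$, $\|\rho^0\|_q$ and $C_V$, with the following property. For every $T>0$ there is $N_0$ such that for $N\ge N_0$ the solution of \eqref{eq:newton}--\eqref{eq:fluid} exists on $[0,T]$, is $\Lambda$-admissible there, and satisfies $|G|_9\le C$.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{Setup of the buckling argument.}
Let $C_0$ be the constant of Lemma~\ref{lem:sums} for $\rho^0$, and set $\Lambda=3C_0$. By \eqref{H2},
\[
\eta_N:=\W_2(\rho_N(0),\rho^0)+\frac1\lambda\to0,\qquad\eps_N:=\frac{\eta_N^\theta}{N^{1/3}\dmin(0)}\to0.
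\]
Lemma~\ref{lem:sums} gives $S(0)\le C_0+C_0\eps_N^{9/4}$ and $d\ls\eta_N$. Since $d=N^{-1/3}d^{1/4}\le N^{-1/3}d^\theta$, it follows that
\begin{equation}\label{eq:d}
d\ls\eps_N\dmin(0).
\end{equation}
For large $N$, the inequalities
\begin{equation}\label{eq:improved}
\dmin\ge3d,\qquad S\le2C_0
\end{equation}
therefore hold at $t=0$. Let $T_N\in(0,T]$ be maximal such that the solution exists and is $\Lambda$-admissible on $[0,T_N)$. We show that $|V|_9+|G|_9\ls1$ and \eqref{eq:improved} hold on this interval once $N\ge N_0(T)$. The solution and these bounds then extend to $t=T_N$, and continuity of $\dmin$ and $S$ forces $T_N=T$. The constants below do not depend on $T$.

\step2{Velocities and forces.}
By \eqref{eq:coercive},
\[
\frac12\frac{\mathrm d}{\mathrm dt}|V|_2^2=\lambda\big(g\cdot\E V_I-\langle G,V\rangle\big)\le\lambda|V|_2\big(1-c|V|_2\big).
\]
Hence $|V|_2\le\max\{|V^0|_2,1/c\}\ls1$, and \eqref{eq:coercive} yields $|V_i-G_i|\ls1$ for all $i$. Integrating
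\begin{equation}\label{eq:relax}
\dot V_i+\lambda V_i=\lambda(g+V_i-G_i),
\end{equation}
we find $|V_i|\le|V_i^0|+C$. By \eqref{H4}, this implies $|V|_9+|G|_9\ls1$. Estimates \eqref{eq:lip} and \eqref{eq:law} now become
\begin{equation}\label{eq:good}
\|w\|_\infty+\|\nabla w\|_\infty\ls1,\qquad\max_i|V_i-G_i-w(X_i)|\ls d.
\end{equation}

\step3{The minimal distance.}
Let $\xi=X_i-X_j$ with $i\ne j$. Since $|\xi|\ge2d$, we infer from \eqref{eq:relax} and \eqref{eq:good} that $|\ddot\xi+\lambda\dot\xi|\le\lambda L|\xi|$ for some $L\ls1$. For large $N$ we have $\lambda>4L$, so that \eqref{H3} and Lemma~\ref{lem:ode} give
\begin{equation}\label{eq:dmin}
\dmin(t)\ge e^{-1-2Lt}\dmin(0).
\end{equation}
In view of \eqref{eq:d}, the first inequality in \eqref{eq:improved} holds for $N\ge N_0(T)$.

\step4{The singular sum.}
Let $Y^0$ have law $\rho^0$ and satisfy $\|Y^0-X_I^0\|=\W_2(\rho_N(0),\rho^0)$. Solve
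\[
\dot Y=g+w(t,Y),\qquad Y(0)=Y^0,
\]
and let $\mu_t$ be the law of $Y(t)$. The field $w$ is continuous in $t$, and it is smooth, Lipschitz and divergence-free in $x$. Thus the flow preserves Lebesgue measure, and $\|\mu_t\|_q=\|\rho^0\|_q$. The point $Z=X_I+V_I/\lambda$ satisfies $\dot Z=g+V_I-G_I$, so by \eqref{eq:good}
\[
|\dot Z-\dot Y|\ls d+|X_I-Y|\le d+|Z-Y|+|V_I|/\lambda.
\]
We have $d+\|V_I\|/\lambda\ls\eta_N$ and $\|Z(0)-Y^0\|\ls\eta_N$. Gronwall's inequality for $\|Z-Y\|$ therefore gives
\[
\W_2(\rho_N(t),\mu_t)\le\|Z-Y\|+\|V_I\|/\lambda\ls e^{Ct}\eta_N.
\]
Inserting this and \eqref{eq:dmin} into Lemma~\ref{lem:sums} for $\mu_t$, we obtain $S(t)\le C_0+C_0(Ce^{CT}\eps_N)^{9/4}$. This is at most $2C_0$ for $N\ge N_0(T)$.
\end{proof}

\section{Derivation of the Vlasov-Stokes equation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $N\ge N_0$ with $N_0$ from Proposition~\ref{prop}. We may assume that $\W_2(f_N(0),f^0)$ is finite. By Proposition~\ref{prop} and by Lemma~\ref{lem:sums} with $p$ in place of $q$, we have on $[0,T]$
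\begin{equation}\label{eq:input}
S+|G|_9+[\rho]\ls1,\qquad d\ls\W_2(\rho_N(0),\rho(0))\le\W_2(f_N(0),f^0).
\end{equation}
From now on, the size of $\lambda$ plays no role.

\step1{The coupling.}
Let $(\bar X,\bar V)$ solve \eqref{eq:char} with a random initial value of law $f^0$ that is optimally coupled to $(X_I^0,V_I^0)$. At time $t$, the pairs $(\bar X,\bar V)$ and $(X_I,V_I)$ have laws $f(t)$ and $f_N(t)$. We set
\[
\bar G=\bar V-u(t,\bar X),\qquad\delta X=\bar X-X_I,\qquad\delta V=\bar V-V_I,\qquad\delta G=\bar G-G_I,
\]
so that
\begin{equation}\label{eq:delta}
\frac{\mathrm d}{\mathrm dt}\delta X=\delta V,\qquad\frac{\mathrm d}{\mathrm dt}\delta V=-\lambda\,\delta G.
\end{equation}
Since $u$ is bounded, the functions $a=\|\delta X\|+d$ and $b=\|\delta V\|$ are Lipschitz on $[0,T]$.

For fixed $t$ and a square integrable random vector $H$, define $\K H(x)=\E[\Phi(x-\bar X)H]$. Then $\K H=\Phi*j$ with $j(x)=\rho(x)\E[H\,|\,\bar X=x]$, and $\|j\|_{6/5}\le\|\rho\|_{3/2}^{1/2}\|H\|$ by H\"older's inequality. So $\K H$ is the Stokes flow with right-hand side $j$. Testing its equation with $\K H$, and applying the Cauchy-Schwarz and Jensen inequalities to its definition, we get
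\begin{equation}\label{eq:K}
\E\big[H\cdot\K H(\bar X)\big]=\|\nabla\K H\|_2^2\ge0,\qquad\sup_x|\K H(x)|\ls[\rho]^{4/9}\|H\|\ls\|H\|.
\end{equation}
For $H=\bar G$ we have $j=\int(v-u)f\dd v$. The Brinkman equation thus says that $u=\K\bar G$ almost everywhere. As $\bar X$ has a density, it follows that almost surely
\begin{equation}\label{eq:macro}
\bar V=\bar G+\K\bar G(\bar X).
\end{equation}

\step2{Proof that}
\begin{equation}\label{eq:comm}
\|\K G_I(\bar X)-w(X_I)\|+\sup_x\|\K G_I-w\|_{L^2(B_1(x))}\ls a.
\end{equation}
The fields $\K G_I$ and $w$ are generated by the same forces, placed at $\bar X$ and at $X_I$, respectively. For $y,z\in\R^3$, consider the random variables
\[
D=|y-z|+|\delta X|+d,\qquad\kappa=|y-\bar X|^{-9/4}+k(z-X_I)^{9/4}.
\]
By \eqref{eq:kernel} and H\"older's inequality with exponents $2$, $\frac{18}7$ and $9$,
\begin{equation}\label{eq:holder}
|\K G_I(y)-w(z)|\ls\E\big[D\kappa^{8/9}|G_I|\big]\le\big(\E[D^2\kappa]\big)^{1/2}(\E\kappa)^{7/18}|G|_9.
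\end{equation}
Let $\gamma$ be either the law of $(\bar X,X_I)$ or the law of $(Y,Y)$ with $Y$ uniform on $B_1(x)$. By \eqref{eq:input}, we have $\E\kappa\ls1$ for all $(y,z)$, and in both cases $\int\kappa\dd\gamma(y,z)\ls1$ for every value of $(\bar X,X_I)$. We square \eqref{eq:holder}, integrate, and use Fubini's theorem to obtain
\[
\int|\K G_I(y)-w(z)|^2\dd\gamma\ls\int|y-z|^2\dd\gamma+\|\delta X\|^2+d^2\ls a^2.
\]
The two choices of $\gamma$ give the two bounds in \eqref{eq:comm}.

\step3{Estimate of the Wasserstein distance.}
Subtracting $V_I$ from \eqref{eq:macro} yields
\[
\delta V=\delta G+\K\delta G(\bar X)+r,\qquad r:=\K G_I(\bar X)-(V_I-G_I).
\]
By \eqref{eq:law} and \eqref{eq:comm}, we have $\|r\|\ls a$. Hence \eqref{eq:K} shows that, for some $1\le C_1\ls1$,
\begin{equation}\label{eq:two}
\E[\delta V\cdot\delta G]\ge\|\delta G\|\big(\|\delta G\|-C_1a\big),\qquad b\le C_1\big(\|\delta G\|+a\big).
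\end{equation}
Let $A=C_1(C_1+1)$ and $m=\max\{Aa,b\}$. On the open set of times where $b>Aa$, the second inequality in \eqref{eq:two} gives $\|\delta G\|>C_1a$. The first one and \eqref{eq:delta} then give $b\dot b=-\lambda\E[\delta V\cdot\delta G]\le0$, so that $\dot m=\dot b\le0$ almost everywhere on this set. At almost every other time, $\dot m=A\dot a\le Ab\le Am$. Therefore $m(t)\le e^{At}m(0)$, and by \eqref{eq:input}
\begin{equation}\label{eq:final}
\W_2(f_N(t),f(t))\le a(t)+b(t)\le2e^{At}m(0)\ls e^{At}\,\W_2(f_N(0),f^0).
\end{equation}

\step4{Estimate of the fluid velocity.}
The first inequality in \eqref{eq:two} implies $\|\delta G\|\le b+C_1a$. We write
\[
u-u_N=\K\delta G+(\K G_I-w)+(w-u_N)
\]
and bound the three terms by \eqref{eq:K}, \eqref{eq:comm} and \eqref{eq:law}. This gives $\|u-u_N\|_{L^2(B_1(x))}\ls a+b$ for all $x$, and \eqref{eq:main} follows from \eqref{eq:final}.
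\end{proof}

\appendix
\section{A Gronwall type estimate and a cut-off lemma}

\begin{lem}\label{lem:ode}
Let $\lambda>4L>0$, and let $\xi\in C^2([0,\tau);\R^3\setminus\{0\})$ satisfy $|\ddot\xi+\lambda\dot\xi|\le\lambda L|\xi|$ and $|\dot\xi(0)|\le\frac\lambda2|\xi(0)|$. Then $|\xi(t)|\ge e^{-1-2Lt}|\xi(0)|$ for all $t<\tau$.
\end{lem}

\begin{proof}
The quotient $y=|\dot\xi|/|\xi|$ is locally Lipschitz, and $\dot y\le-\lambda y+\lambda L+y^2$ almost everywhere. The right-hand side is negative near $y=\lambda/2$, so the bound $y\le\lambda/2$ persists. Consequently $\dot y\le-\frac\lambda2y+\lambda L$, whence $y\le\frac\lambda2e^{-\lambda t/2}+2L$. It remains to integrate $\frac{\mathrm d}{\mathrm dt}\log|\xi|\ge-y$.
\end{proof}

\begin{lem}\label{lem:cutoff}
Let $h$ be a smooth divergence-free field on $\overline{B_{2R}(0)}$. There is a divergence-free $\psi\in C_c^\infty(B_{2R}(0))$ with $\psi=h$ in $B_R(0)$ such that, with a universal constant,
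\[
\|\nabla\psi\|_\infty\ls R^{-1}\|h\|_{L^\infty(B_{2R}(0))}+\|\nabla h\|_{L^\infty(B_{2R}(0))}.
\]
\end{lem}

\begin{proof}
Let $Q(x)=\int_0^1s\,h(sx)\times x\dd s$. Since $\dv h=0$, the curl of the integrand is $\frac{\mathrm d}{\mathrm ds}(s^2h(sx))$, and thus $\curl Q=h$. Take $\zeta\in C_c^\infty(B_{2R}(0))$ with $\zeta=1$ in $B_R(0)$ and $|\nabla^l\zeta|\ls R^{-l}$ for $l=0,1,2$. Then $\psi=\curl(\zeta Q)=\zeta h+\nabla\zeta\times Q$ has the required properties, because $|Q|\ls R\sup|h|$ and $|\nabla Q|\ls\sup|h|+R\sup|\nabla h|$.
\end{proof}

\end{document}
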